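\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\allowdisplaybreaks
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}_\Gamma}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title[Quasilinear conductivities with partial data]{Partial data Calder\'on problem for quasilinear conductivities in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

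\begin{document}

\begin{abstract}
We recover a quasilinear conductivity $\gamma(x,u,\nabla u)$, holomorphic in $(u,\nabla u)$, from the Dirichlet-to-Neumann map on an arbitrary open subset of the boundary. No boundary values of $\gamma$ are assumed known, and the linear part $\gamma(x,0,0)$ may be any smooth positive function. In dimension two we recover all of $\gamma$. In dimensions $n\ge3$ we recover $\gamma$ given its linear part, and a recently announced theorem for the linear problem removes this last hypothesis. The main tool is a triple of Carleman weights, each admissible in its own conformal coordinates, whose sum attains its maximum on a two-dimensional plane.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary. We study the Dirichlet problem
\begin{equation}\label{eq:bvp}
\begin{cases}
\dv\big(\gamma(x,u,\nabla u)\nabla u\big)=0&\text{in }\Omega,\\
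u=f&\text{on }\p\Omega,
\end{cases}
\end{equation}
under the following assumptions on $\gamma:\ol\Omega\times\C\times\C^n\to\C$:
\begin{itemize}
\item[(i)] $(\tau,p)\mapsto\gamma(\cdot,\tau,p)$ is holomorphic on $\C\times\C^n$ with values in $C^{1,\alpha}(\ol\Omega)$, for some $0<\alpha<1$;
\item[(ii)] the linear part $\gamma(\cdot,0,0)$ is positive and belongs to $C^\infty(\ol\Omega)$.
\end{itemize}
For small $f\in C^{2,\alpha}(\p\Omega)$, the problem \eqref{eq:bvp} has a unique small solution $u\in C^{2,\alpha}(\ol\Omega)$, and $u$ is holomorphic in $f$; see \cite[Appendix B]{KKU} and \cite{CFKKU}. Given a nonempty open set $\Gamma\subset\p\Omega$, the partial Dirichlet-to-Neumann map is
\[
\Lambda_\gamma^\Gamma(f)=\gamma(x,u,\nabla u)\,\p_\nu u\big|_\Gamma,\qquad \supp f\subset\Gamma,
\]
where $\nu$ is the outer unit normal. Our main result is the following.

\begin{thm}\label{thm:main}
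Let $n\ge2$, let $\Gamma\subset\p\Omega$ be any nonempty open set, and let $\gamma_1,\gamma_2$ satisfy (i) and (ii). If $n\ge3$, assume also that $\gamma_1(\cdot,0,0)=\gamma_2(\cdot,0,0)$. If
\[
\Lambda^\Gamma_{\gamma_1}(f)=\Lambda^\Gamma_{\gamma_2}(f)\quad\text{for all small }f\in C^{2,\alpha}(\p\Omega)\text{ with }\supp f\subset\Gamma,
\]
then $\gamma_1=\gamma_2$ in $\ol\Omega\times\C\times\C^n$.
\end{thm}

The extra hypothesis for $n\ge3$ concerns only the linear problem. The recent preprint \cite[Section 1.1]{OAI} states that, for $n\ge3$, positive conductivities $\sigma_1,\sigma_2\in C^\infty(\ol\Omega)$ are equal if $\Lambda^\Gamma_{\sigma_1}f=\Lambda^\Gamma_{\sigma_2}f$ for all $f\in C_c^\infty(\Gamma)$. Since $\Lambda^\Gamma_{\gamma(\cdot,0,0)}$ is the derivative of $\Lambda_\gamma^\Gamma$ at $0$, we obtain a complete answer.

\begin{cor}\label{cor:all}
Granting this result of \cite{OAI}, the map $\Lambda_\gamma^\Gamma$ determines $\gamma$ among all conductivities satisfying (i) and (ii), for every $n\ge2$ and every nonempty open $\Gamma\subset\p\Omega$.
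\end{cor}

Nothing else in this paper depends on \cite{OAI}. We derive Theorem \ref{thm:main} from a completeness result. For positive $\sigma\in C^\infty(\ol\Omega)$, put $L=\dv(\sigma\nabla\,\cdot\,)$ and
\[
\cH=\{u\in C^\infty(\ol\Omega):Lu=0,\ \supp(u|_{\p\Omega})\subset\Gamma\}.
\]

\begin{prop}\label{prop:main}
Let $T(x,\tau,p)$ be a homogeneous polynomial of degree $m\ge1$ in $(\tau,p)\in\C\times\C^n$, with complex coefficients in $L^\infty(\Omega)$ if $n\ge3$, and in $C^1(\ol\Omega)$ if $n=2$. If
\begin{equation}\label{eq:id}
\int_\Omega T(x,u,\nabla u)\,\nabla u\cdot\nabla v\,dx=0\qquad\text{for all }u,v\in\cH,
\end{equation}
then $T=0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $n=2$, the linear parts agree by the partial data theorem for smooth linear conductivities \cite{IUY,GT}. So in all cases there is a common linear part $\sigma$. Suppose that the Taylor series of $\gamma_1,\gamma_2$ in $(\tau,p)$ agree in degrees less than $m$, and let $T$ be the part of degree $m$ of $\gamma_1-\gamma_2$.

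Take $u,v\in\cH$, and let $u_j^\eps=\eps u+O(\eps^2)$ solve \eqref{eq:bvp} for $\gamma_j$ with data $\eps u|_{\p\Omega}$. The coefficient of $\eps^l$ in $u_j^\eps$ is determined by the terms of $\gamma_j$ of degree less than $l$. Hence $u_1^\eps-u_2^\eps=\eps^{m+1}w+O(\eps^{m+2})$ with $w|_{\p\Omega}=0$. By Green's formula, $\int_\Omega\gamma_j(x,u_j^\eps,\nabla u_j^\eps)\nabla u_j^\eps\cdot\nabla v$ does not depend on $j$. Comparing the coefficients of $\eps^{m+1}$, and using $\int_\Omega\sigma\nabla w\cdot\nabla v=0$, gives \eqref{eq:id}. Thus $T=0$, and the theorem follows by induction and (i).
\end{proof}

\subsection{Motivation and previous literature}

For smooth linear conductivities and full data, uniqueness goes back to Sylvester and Uhlmann \cite{SyU} for $n\ge3$ and Nachman \cite{Nach} for $n=2$. With data on an arbitrary open set, the planar problem was solved in \cite{IUY,GT}, building on \cite{Buk}. For $n\ge3$, see \cite{KSU,UW} for results under geometric conditions, and \cite{OAI} for the general case.

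The higher-order linearization used above comes from \cite{KLU,FO,LLLSa}. With full data, it gave uniqueness under (i) and (ii) in \cite{CFKKU} for $n\ge3$, and in \cite{LW} for $n=2$ when the conductivities agree to infinite order on $\p\Omega$. With data on an arbitrary open set, Kian, Krupchyk and Uhlmann \cite{KKU} treated $\gamma(x,u,\omega\cdot\nabla u)$ for a fixed direction $\omega$, with linear part $1$. The closest earlier result is that of Wu and Zhou \cite{WZ}. They allow general dependence on $\nabla u$, and assume that $n=2$, that $\gamma_j(x,\tau,0)=1$, and that $\gamma_1,\gamma_2$ agree to infinite order on $\p\Omega$; their argument takes the coefficients to be real. Theorem \ref{thm:main} removes all of these restrictions.

For $n\ge3$, the difficulty is that $\sigma$ is only smooth. The partial data results of \cite{KU,LLLSb,KKU} rest on the completeness theorem of \cite{DKSU} for harmonic functions, or on its proof. That theorem has been extended to real-analytic backgrounds \cite{SjU,BLU}. As noted in \cite{BLU}, the method of \cite{OAI} does not appear to give completeness of products. We do not prove completeness for pairs of solutions either. Instead we exploit the fact that \eqref{eq:id} contains at least three solutions.

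We use three phases which are holomorphic on a plane and add up to zero there. Each is extended off the plane by a different M\"obius map, so that the real part of their sum decreases quadratically away from the plane. This gain leaves room to bend each weight down near the inaccessible boundary, where the solutions can then be cut off. The conformal normalization, the cutoff, and the passage from local to global follow \cite{DKSU}, and the convexification of weights follows \cite{KSU}. Solutions concentrating near planes were used with full data in \cite{GU,CF,CFKKU}. For $n=2$ we use the solutions of \cite{IUY,GT}, as in \cite{WZ}, but we differentiate only their leading terms.

\section{CGO Solutions}

\subsection{Solutions generated by sources}
Push a small piece of $\Gamma$ outwards to obtain a bounded connected smooth domain $\Omega_e\supset\Omega$, such that $\p\Omega\cap\Omega_e$ is nonempty and has closure in $\Gamma$. Extend $\sigma$ smoothly and positively, and fix a ball $B_0\Subset\Omega_e\setminus\ol\Omega$. Let $G$ be the inverse of $L$ on $\Omega_e$ with Dirichlet condition. For open $W\subset\Omega_e$ put $\cS(W)=G(C_c^\infty(W))$. Elements of $\cS(B_0)$ restrict to elements of $\cH$. We write $Ju=(u,\nabla u)$. The next lemma is the usual Runge argument, cf.\ \cite{Mal,DKSU}.

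\begin{lemma}\label{lem:runge}
(a) Let $x\in\Omega_e\setminus\ol{B_0}$. As $u$ ranges over $\cS(B_0)$, the jet $Ju(x)$ takes every value in $\C^{n+1}$. If $n=2$, then $(u,\db u,\db^2u)(x)$ and $(u,\p u,\p^2u)(x)$ each take every value in $\C^3$.

(b) Let $K\subset\ol\Omega$ be compact, and let $W$ be the component of $\Omega_e\setminus K$ containing $B_0$. A functional $u\mapsto\int_K(b_0u+b\cdot\nabla u)\,dx$ with bounded coefficients which vanishes on $\cS(B_0)$ also vanishes on $\cS(W)$.
\end{lemma}

\begin{proof}
Let $\mu$ be either a distribution supported at $x$ or the functional in (b), and suppose that $\mu$ annihilates $\cS(B_0)$. Then $G\mu=0$ in $B_0$, and $LG\mu=0$ outside $\supp\mu$. In case (b), unique continuation gives $G\mu=0$ in $W$, which is the claim. In case (a) it gives $\supp G\mu\subset\{x\}$. The top order symbol of $\mu=LG\mu$ is then divisible by $|\xi|^2$, which excludes a nontrivial linear relation among the listed derivatives.
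\end{proof}

\subsection{A Carleman estimate}
A real function $\phi$ is \emph{$2$-convex} if its Hessian has nonnegative trace on every two-dimensional subspace. Such functions form a convex cone, which contains the convex functions and $\log|x-x_*|$ away from $x_*$.

\begin{lemma}\label{lem:carleman}
Let $X\subset\R^n$ be open and bounded, let $q\in L^\infty(X)$, and let $\phi$ be smooth, $2$-convex and without critical points near $\ol X$. For small $h>0$ and $f\in L^2(X)$, the equation $(\Delta-q)r=f$ has a solution in $X$ with
\[
\|e^{-\phi/h}r\|_{L^2}\le Ch\|e^{-\phi/h}f\|_{L^2}.
\]
The constant and the range of $h$ depend on $q$ only through $\|q\|_{L^\infty}$.
\end{lemma}

\begin{proof}
Put $\tilde\phi=\phi+Kh|x|^2/2$ with $K$ large and $Kh$ small. Constants below are independent of $K$. We have $e^{\tilde\phi/h}(-h^2\Delta)e^{-\tilde\phi/h}=L_++L_-$, where
\[
L_+=-h^2\Delta-|\nabla\tilde\phi|^2,\qquad L_-=2h\nabla\tilde\phi\cdot\nabla+h\Delta\tilde\phi.
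\]
Let $H=\nabla^2\phi$. For real $v\in C_c^\infty(X)$, integration by parts gives
\[
2(L_+v,L_-v)=4h\int\Big[(H+KhI)(h\nabla v,h\nabla v)+(H+KhI)(\nabla\tilde\phi,\nabla\tilde\phi)v^2\Big]-h^3\int(\Delta^2\phi)v^2.
\]
Set $e=\nabla\tilde\phi/|\nabla\tilde\phi|$ and $\mu=H(e,e)$. By $2$-convexity, $H(\xi,\xi)\ge-\mu|\xi|^2-C|e\cdot\xi||\xi|$ for all $\xi$. Moreover,
\begin{gather*}
\int\mu\big(|h\nabla v|^2-|\nabla\tilde\phi|^2v^2\big)=(L_+v,\mu v)+O(h^2)\|v\|^2,\\
\|he\cdot\nabla v\|\le C(\|L_-v\|+h\|v\|),\qquad\|h\nabla v\|\le C(\|L_+v\|+\|v\|).
\end{gather*}
For small $h$ it follows that $2(L_+v,L_-v)\ge(cK-C)h^2\|v\|^2-\|L_+v\|^2-\|L_-v\|^2$, with $c>0$. Fixing $K$ large, we obtain $h\|v\|\le C\|(L_++L_-)v\|$. This extends to complex $v$ and absorbs the term $h^2q$. As $e^{\tilde\phi/h}$ and $e^{\phi/h}$ are comparable, we conclude that $\|e^{\phi/h}v\|\le Ch\|e^{\phi/h}(\Delta-q)v\|$. The Hahn--Banach theorem gives the claim.
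\end{proof}

\subsection{Three weights in dimensions $n\ge3$}
Write $x=(z,y)\in\C\times\R^{n-2}$, with $z=x_1+ix_2$. For $j=1,2,3$ put $z_j=e^{2\pi ij/3}z$, and consider the M\"obius maps
\[
M_j(x)=(w_j,\eta_j)=\left(\frac{1-\bar z_j}{|1-z_j|^2+|y|^2}-1,\ \frac{y}{|1-z_j|^2+|y|^2}\right).
\]
They preserve the plane $\{y=0\}$, and
\begin{equation}\label{eq:w}
w_j=\hat w_j(z)-\frac{|y|^2}{(1-z_j)(|1-z_j|^2+|y|^2)},\qquad\hat w_j(z)=\frac{z_j}{1-z_j}.
\end{equation}
Let $t\in\C^3$ be small, with $t_1+t_2+t_3=0$. Near the origin define
\[
f_j(z)=\hat w_j(z)-\frac{z^3}{1-z^3}+t_jz,\qquad F_j=f_j\circ\hat w_j^{-1},\qquad\Phi_j(x)=F_j(w_j(x)).
\]
Since $\sum_j\hat w_j=3z^3/(1-z^3)$, we have $\sum_jf_j=0$. By \eqref{eq:w}, there is a real-analytic function $\kappa$ such that
\begin{equation}\label{eq:kappa}
\Phi_1+\Phi_2+\Phi_3=-\kappa(x)|y|^2,\qquad\kappa(z,0)=\sum_j\frac{F_j'(\hat w_j(z))}{(1-z_j)|1-z_j|^2}.
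\end{equation}

Take first $t=0$. Then $F_j(w)=w+O(w^3)$. Fix $r_0<1$ such that $F_j$ is holomorphic near $\{|w|\le r_0\}$, with $F_j'\ne0$ and $|F_j''|<1/2$ there. The function
\[
\phi_j^0(w,\eta)=\re F_j(w)+\tfrac14|\eta|^2
\]
has no critical points for $|w|\le r_0$. It is $2$-convex there, since the eigenvalues of its Hessian are $\pm|F_j''|$ and $1/2$. By \eqref{eq:w},
\[
\phi_j^0\circ M_j=\re f_j(z)-k_j(x)|y|^2,\qquad k_j\text{ smooth},\quad k_j(0)=\tfrac34.
\]
Fix $R>0$ so small that, with $S=-2Re_n$,
\begin{equation}\label{eq:R}
|w_j|<r_0\ \text{ and }\ k_j>\tfrac23\ \text{ on }\ol B(0,4R),\qquad\p_{x_n}(\phi_j^0\circ M_j)(S)>0.
\end{equation}
This is possible because the last derivative equals $3R+O(R^2)$. These strict inequalities persist for small $t$. Note that $\re\kappa\ge\sum_jk_j>2$ on $\ol B(0,4R)$.

We now modify the weights so that they are very negative near $S$.

\begin{lemma}\label{lem:weights}
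There are $\delta\in(0,R/4)$ and $\eta_0,C_0>0$ such that the following holds for all small $t$, with
\[
U=\{x:|x|<3R,\ x_n>-2R,\ |x-S|>\delta\}.
\]
There are smooth $2$-convex functions $\phi_j$ without critical points near $M_j(\ol U)$, equal to $\phi_j^0$ where $|\eta|\le\eta_0$, such that $\varphi_j=\phi_j\circ M_j$ satisfy
\begin{equation}\label{eq:weights}
\varphi_1+\varphi_2+\varphi_3\le-|y|^2\ \text{ and }\ \varphi_j\le C_0\ \text{ in }U,\qquad\varphi_j\le-2C_0-1\ \text{ in }U\cap B(S,4\delta).
\end{equation}
\end{lemma}

\begin{proof}
The point $S_j=M_j(S)$ is not on the plane $\{\eta=0\}$. So there is an open ball $B(c,\varrho)$ which contains the disc $\{|w|\le1,\ \eta=0\}$ and whose closure misses $S_j$. Let $g$ be smooth and convex, with $g=0$ on $(-\infty,\varrho^2]$ and $g'>0$ on $(\varrho^2,\infty)$. Let $\chi_j\ge0$ be smooth, compactly supported outside $\ol B(c,\varrho)$, and equal to $1$ near $S_j$. For large $A$, the function
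\[
\ell_j=\chi_j\log|\cdot-S_j|+Ag(|\cdot-c|^2)
\]
is $2$-convex away from $S_j$, because the second term is convex, and is strictly convex on $\supp\nabla\chi_j$. It vanishes near the disc and is locally bounded above. Put $\phi_j=\phi_j^0+\eps\ell_j$.

On $B(0,4R)$, the function $\ell_j\circ M_j$ vanishes for small $|y|$ and is bounded above. Hence \eqref{eq:R} gives $\sum_j\varphi_j\le-|y|^2$ for small $\eps$.

Next, $\ell_j\circ M_j-\log|x-S|$ is smooth near $S$, and $\p_{x_n}\log|x-S|\ge0$ for $x_n\ge-2R$. By \eqref{eq:R}, for small $\eps$ we have $\p_{x_n}\varphi_j>0$ at all $x\ne S$ with $x_n\ge-2R$ in a fixed neighborhood of $S$. On the rest of $\ol B(0,3R)\cap\{x_n\ge-2R\}$, the function $\varphi_j$ is a small $C^1$ perturbation of $\phi_j^0\circ M_j$, so it has no critical points.

Fix such an $\eps$, and let $C_0>0$ be an upper bound for the $\varphi_j$ on $B(0,4R)$. Since $\varphi_j(x)\to-\infty$ as $x\to S$, a sufficiently small $\delta$ gives the last inequality in \eqref{eq:weights}.
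\end{proof}

\begin{lemma}\label{lem:cgo}
Let $\sigma$ be smooth and positive near $\ol U$. Fix $j$, a small $t$, $\beta\in\R$, a polynomial $b(z)$, an integer $N$, and a compact set $U'\subset U$. For small $h>0$ there is a solution $u_j=u_j^{\rm app}+r_j$ of $Lu_j=0$ in $U$ such that
\[
u_j^{\rm app}=e^{\Phi_j/h}e^{i\beta\eta_{j,1}/\sqrt h}\sum_{l=0}^{N'}h^{l/2}a_{j,l},\qquad|\p^\alpha r_j|\le Ch^Ne^{\varphi_j/h}\ \text{ on }U',\quad|\alpha|\le N.
\]
Here $\eta_{j,1}$ is the first component of $\eta_j$. The $a_{j,l}$ are smooth, independent of $h$, and vanish for $|\eta_j|\ge\eta_0$. On the plane $\{y=0\}$,
\[
a_{j,0}=\sigma^{-1/2}|1-z_j|^{2-n}\,b(z)\exp\Big(\frac{\beta^2\,\ol{\hat w_j(z)}}{4F_j'(\hat w_j(z))}\Big).
\]
If $\sigma$ depends smoothly on parameters, then so do the $a_{j,l}$, and the estimates are locally uniform.
\end{lemma}

\begin{proof}
In the coordinates $(w,\eta)=M_j(x)$, the equation $Lu=0$ is again an isotropic conductivity equation, with conductivity $\tilde\sigma=\sigma(|1-z_j|^2+|y|^2)^{n-2}$. Thus $\tilde u=\tilde\sigma^{1/2}u$ solves $(\Delta-q)\tilde u=0$, where $q=\Delta\tilde\sigma^{1/2}/\tilde\sigma^{1/2}$. Extend $q$ to $\R^n$ by a cutoff equal to $1$ near $M_j(\ol U)$.

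Conjugating $\Delta-q$ by $E=\exp(F_j(w)/h+i\beta\eta_1/\sqrt h)$ gives
\[
h^{-1}\big(4F_j'\p_{\bar w}-\beta^2\big)+2i\beta h^{-1/2}\p_{\eta_1}+\Delta-q.
\]
Take $\tilde a_0=\chi_0(\eta)\,b(\hat w_j^{-1}(w))\exp(\beta^2\bar w/(4F_j'(w)))$, where $\chi_0\in C_c^\infty(\{|\eta|<\eta_0\})$ equals $1$ near $0$. With $\tilde a_{-1}=0$, solve successively
\[
(4F_j'\p_{\bar w}-\beta^2)\tilde a_l=-2i\beta\p_{\eta_1}\tilde a_{l-1}-(\Delta-q)\tilde a_{l-2},\qquad l\ge1.
\]
We use the same exponential as an integrating factor and apply the Cauchy transform on $\{|w|<r_0\}$. This preserves the support in $\eta$ and the smooth dependence on parameters.

Applying $\Delta-q$ to $E\sum_{l\le N'}h^{l/2}\tilde a_l$ leaves an error $E\cdot O_{C^\infty}(h^{(N'-1)/2})$. It is supported where $|\eta|\le\eta_0$, and there $|E|\le e^{\phi_j^0/h}=e^{\phi_j/h}$. Remove this error by Lemma \ref{lem:carleman} on $M_j(U)$. Interior elliptic estimates on balls of radius $h$ turn the weighted $L^2$ bound into pointwise bounds for derivatives of order at most $N$, losing a power of $h$ independent of $N'$. It remains to take $N'$ large.
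\end{proof}

In particular, $|\p^\alpha u_j|+|\p^\alpha u_j^{\rm app}|\le Ch^{-|\alpha|}e^{\varphi_j/h}$ on $U'$ for $|\alpha|\le N$.

\subsection{Solutions in dimension two}
Let $n=2$ and $\Omega_0=\ol{\Omega_e}\setminus B_0$. Fix a large integer $k$. Let $\cA$ be the real algebra of functions in $C^k(\Omega_0)$ which are holomorphic in the interior and real on $\p\Omega_e$. We quote the following from \cite[Sections 2 and 4]{GT}; see also \cite{IUY} and \cite[Section 2]{WZ}.

\begin{lemma}\label{lem:GT}
For a dense set of points $z_0\in\Omega$ there is $\Phi=\varphi+i\psi\in\cA$, with only nondegenerate critical points in $\Omega_0$, such that $\Phi'(z_0)=0$ and $\psi(z_0)\ne0$. There is $a\in\cA$ with $a(z_0)\ne0$ which vanishes to high order at the other critical points. For every such $a$ and every real $\lambda$ with $|\lambda|$ large, the equation $Lu=0$ has a solution in $\Omega_0$, vanishing on $\p\Omega_e$, of the form
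\begin{equation}\label{eq:GT}
u_{\lambda,a}=\sigma^{-1/2}\Big(e^{\lambda\Phi}(a+\lambda^{-1}b_\pm)-e^{\lambda\bar\Phi}(\bar a+\lambda^{-1}\bar b_\pm)+e^{\lambda\varphi}r_\lambda\Big).
\end{equation}
Here $b_\pm\in L^2(\Omega_0)$ depends on $\lambda$ only through its sign, and $\|r_\lambda\|_{L^2(\Omega_0)}=o(|\lambda|^{-1})$.
\end{lemma}

In the notation of \cite{GT}, $h=1/|\lambda|$, the phase is $\pm\Phi$, the amplitude is $ia$, the potential is $q=\Delta\sigma^{1/2}/\sigma^{1/2}$, and the solution has been divided by $i\sigma^{1/2}$.

By elliptic regularity, $u_{\lambda,a}|_\Omega\in\cH$. The function $\tilde r=\sigma^{1/2}u_{\lambda,a}-e^{\lambda\Phi}a+e^{\lambda\bar\Phi}\bar a$ vanishes on $\p\Omega_e$. In $L^2(\Omega_0)$ it satisfies $e^{-\lambda\varphi}\tilde r=O(|\lambda|^{-1})$ and $e^{-\lambda\varphi}(\Delta-q)\tilde r=O(1)$. Caccioppoli's inequality, with a cutoff vanishing near $\p B_0$, gives $e^{-\lambda\varphi}\nabla\tilde r=O(1)$ in $L^2(\Omega)$. Hence, in $L^2(\Omega)$,
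\begin{equation}\label{eq:lead}
\begin{aligned}
e^{-\lambda\varphi}\sigma^{1/2}u_{\lambda,a}&=ae^{i\lambda\psi}-\bar ae^{-i\lambda\psi}+o(1),\\
\lambda^{-1}e^{-\lambda\varphi}\sigma^{1/2}\p u_{\lambda,a}&=\Phi'a\,e^{i\lambda\psi}+o(1),\\
\lambda^{-1}e^{-\lambda\varphi}\sigma^{1/2}\db u_{\lambda,a}&=-\ol{\Phi'a}\,e^{-i\lambda\psi}+o(1).
\end{aligned}
\end{equation}
Since $\nabla\psi\ne0$ almost everywhere, the Riemann--Lebesgue lemma gives
\begin{equation}\label{eq:RL}
\int_\Omega ge^{\pm2i\lambda\psi}\,dx\to0\quad\text{as }|\lambda|\to\infty,\qquad g\in L^1(\Omega).
\end{equation}

\section{Proof of Proposition \ref{prop:main}: the case $n\ge3$}

We first prove a local result for general trilinear forms. It uses the following density statement.

\begin{lemma}\label{lem:dense}
Let
\[
\Sigma(z)=\frac{\ol{\hat w_3(z)}}{F_3'(\hat w_3(z))}-\frac1{\kappa(z,0)|1-z|^4}.
\]
There is $\rho_1>0$ such that, for all small $t$, the polynomials in $z$ and $\Sigma(z)$ are dense in $C^\infty(\{|z|<\rho_1\})$.
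\end{lemma}

\begin{proof}
For $t=0$, formula \eqref{eq:kappa} gives $\kappa(z,0)=\sum_j(1+2z_j+\bar z_j)+O(|z|^2)=3+O(|z|^2)$. Therefore $\p_{\bar z}\Sigma(0)=1-\frac23\ne0$. Since $\Sigma$ is real-analytic, the holomorphic inverse function theorem expresses $\bar z$ as a convergent power series in $z$ and $\Sigma(z)-\Sigma(0)$ for $|z|<\rho_1$, with $\rho_1$ uniform for small $t$. Finally, polynomials in $z$ and $\bar z$ are dense.
\end{proof}

Let $B\Subset\Omega_e$ be a ball and $x_0\in\p B$. Consider a form
\[
\cB(u_1,u_2,u_3)=\sum_{|\alpha_1|,|\alpha_2|,|\alpha_3|\le1}\int_{\Omega_e}b_\alpha\,\p^{\alpha_1}u_1\,\p^{\alpha_2}u_2\,\p^{\alpha_3}u_3\,dx,
\]
where $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ and $b_\alpha\in L^\infty(\Omega_e)$. We assume that
\begin{equation}\label{eq:hyp}
b_\alpha=0\ \text{ in }B,\qquad\cB=0\ \text{ on }\cS(B)\times\cS(B)\times\cS(B).
\end{equation}

Let $D=B(-Re_n,R)$, so that $0$ and $S$ are antipodal points of $\p D$. Fix a ball $\Omega'\Subset\Omega_e$ centered at $x_0$. There is a M\"obius map $\Psi$ of $\R^n\cup\{\infty\}$ which sends $B$ onto the exterior of $\ol D$, sends $x_0$ to $0$, and sends the complement of $\Omega'$ into $B(S,\delta/2)$. Indeed, take any M\"obius map with the first two properties. Then compose it with a high power of a M\"obius map of $D$ with repelling fixed point $0$ and attracting fixed point $S$.

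We use $\Psi$ as a coordinate system on $\R^n\setminus B(S,\delta/2)$, which corresponds to a subset of $\Omega'$. In these coordinates the equation is still an isotropic conductivity equation. We keep the notation $\sigma$, $L$, $b_\alpha$, and note that the $b_\alpha$ are now supported in $\ol D$. For $\chi\in C_c^\infty(B(0,R))$ equal to $1$ near $0$, let $\cB_\chi$ be the form with coefficients $\chi b_\alpha$.

\begin{lemma}\label{lem:symbol}
Assume \eqref{eq:hyp}. Suppose that, for all solutions $u_j$ of $Lu=0$ near $\supp\chi$,
\begin{equation}\label{eq:rep}
\cB_\chi(u_1,u_2,u_3)=\sum_{|\alpha|\le k}\big\langle c_\alpha,\p^{\alpha_1}u_1\,\p^{\alpha_2}u_2\,\p^{\alpha_3}u_3\big\rangle,
\end{equation}
where $|\alpha|=|\alpha_1|+|\alpha_2|+|\alpha_3|$ and the $c_\alpha$ are distributions supported in $\ol D\cap\supp\chi$. Then, on a ball $B(0,\rho)$ with $\rho$ independent of the $b_\alpha$ and $c_\alpha$,
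\[
c(x;s,\zeta):=\sum_{|\alpha|=k}c_\alpha\,(s_1\zeta)^{\alpha_1}(s_2\zeta)^{\alpha_2}(s_3\zeta)^{\alpha_3}=0
\]
for all $\zeta\in\C^n$ with $\zeta\cdot\zeta=0$ and all $s\in\C^3$ with $s_1+s_2+s_3=0$.
\end{lemma}

\begin{proof}
Choose $\theta\in C_c^\infty(U)$ equal to $1$ near $\ol B(0,R)\cup(\ol D\setminus B(S,2\delta))$. Choose $\theta_1\in C_c^\infty(B(S,3\delta))$ equal to $1$ on $B(S,2\delta)$. Since $\ol D\cap\{y=0\}=\{0\}$, we can fix $\rho\in(0,\delta/4)$ such that:
\begin{itemize}
\item $\ol D\cap\{|y|\le2\rho\}$ lies in $\{|z|<\rho_1\}$ and in the interior of $\{\chi=1\}$;
\item $\supp\theta\subset U+(0,y_0)$ whenever $|y_0|\le\rho$.
\end{itemize}
For $|y_0|\le\rho$, let $u_j$ be the solutions of Lemma \ref{lem:cgo} on $U+(0,y_0)$. Their phases and weights are thus evaluated at $(z,y-y_0)$. We take $\beta=0$ and $b=1$ for $j=1,2$, and arbitrary $\beta$ and $b$ for $j=3$. The estimates below are uniform in $y_0$.

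\emph{Localization.} Regard $\theta u_j$ as a function in $C_c^\infty(\Omega')$. The function $(1-\theta_1)L(\theta u_j)$ has compact support outside $\ol D$, that is, in $B$. Therefore
\[
\theta u_j-G\big(\theta_1L(\theta u_j)\big)\in\cS(B).
\]
By \eqref{eq:weights} and the elliptic estimates for $G$,
\[
\|\theta u_j\|_{C^1}\le Ch^{-1}e^{C_0/h},\qquad\big\|G\big(\theta_1L(\theta u_j)\big)\big\|_{C^1(\ol{\Omega_e})}\le Ch^{-1}e^{-(2C_0+1)/h}.
\]
So \eqref{eq:hyp} gives $\cB(\theta u_1,\theta u_2,\theta u_3)=O(h^{-3}e^{-1/h})$.

On $\ol D\cap\supp(1-\chi)$ we have $|y-y_0|\ge\rho$. By \eqref{eq:weights} again, $\cB_\chi(u_1,u_2,u_3)=O(h^\infty)$. Now use \eqref{eq:rep}. The $c_\alpha$ have finite order and $\sum_j\varphi_j\le0$. Hence, taking $N$ large in Lemma \ref{lem:cgo}, we may discard the remainders and obtain
\begin{equation}\label{eq:app}
\sum_{|\alpha|\le k}\Big\langle c_\alpha,\prod_j\p^{\alpha_j}u_j^{\rm app}\Big\rangle=o\big(h^{(n-2)/2-k}\big).
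\end{equation}

\emph{The limit.} Put $Y=(y-y_0)/\sqrt h$ and $\zeta_0=e_1+ie_2$. By \eqref{eq:kappa},
\[
\prod_j\p^{\alpha_j}u_j^{\rm app}=h^{-|\alpha|}\exp\Big(-\kappa(z,\sqrt hY)|Y|^2+\frac{i\beta Y_1}{|1-z|^2+h|Y|^2}\Big)\,V_\alpha(x,y_0,\sqrt h),
\]
where $V_\alpha$ is smooth. On the plane $y=y_0$ we have $\nabla\Phi_j=f_j'(z)\zeta_0$. Thus $V_\alpha(x,y,0)=\prod_ja_{j,0}\,(f_j'(z)\zeta_0)^{\alpha_j}$, with $a_{j,0}$ evaluated on that plane.

Multiply by $\vartheta(y_0)$, where $\vartheta\in C_c^\infty(\{|y_0|<\rho\})$, and integrate in $y_0=y-\sqrt hY$. Since $\re\kappa>2$, dominated convergence in $Y$ applies to all $x$-derivatives. Evaluating the Gaussian integral gives, in $C^\infty(B(0,R))$,
\[
h^{|\alpha|-(n-2)/2}\int\vartheta(y_0)\prod_j\p^{\alpha_j}u_j^{\rm app}\,dy_0\longrightarrow\Xi(x)\,\vartheta(y)\,b(z)\,e^{\beta^2\Sigma(z)/4}\prod_j(f_j'(z)\zeta_0)^{\alpha_j}.
\]
Here $\Xi=\sigma^{-3/2}(\pi/\kappa(z,0))^{(n-2)/2}\prod_j|1-z_j|^{2-n}$ is smooth and nowhere zero. With $f'=(f_1',f_2',f_3')$, it follows from \eqref{eq:app} that
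\[
\big\langle\Xi\,c(x;f'(z),\zeta_0),\ \vartheta(y)\,b(z)\,e^{\beta^2\Sigma(z)/4}\big\rangle=0.
\]
Differentiating in $\beta$ at $0$, we may replace $be^{\beta^2\Sigma/4}$ by any polynomial in $z$ and $\Sigma$. The distribution is supported in $\ol D$, and $\ol D\cap\{|y|\le\rho\}\subset\{|z|<\rho_1\}$. Lemma \ref{lem:dense} therefore gives $c(x;f'(z),\zeta_0)=0$ on $B(0,\rho)$.

\emph{Varying the parameters.} The last expression is a polynomial in $t$ with distribution coefficients. It vanishes for all small $t$ with $\sum_jt_j=0$, so it vanishes identically on that hyperplane. Substituting the smooth function $t=s-f'(z)|_{t=0}$ gives $c(x;s,\zeta_0)=0$ whenever $\sum_js_j=0$.

Finally, compose $\Psi$ with a rotation $O\in SO(n)$ close to the identity, keeping $U$, $S$ and the weights fixed. The choices of $\theta$, $\theta_1$ and $\rho$ remain valid with $\ol D$ replaced by $O\ol D$. The same argument gives $c(x;s,O^{-1}\zeta_0)=0$ on $B(0,\rho)$. By analyticity this holds for all $O\in SO(n)$. Since $n\ge3$, every $\zeta$ with $\zeta\cdot\zeta=0$ is a multiple of some $O^{-1}\zeta_0$.
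\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main} for $n\ge3$]
Extend $T$ by zero, let $K$ be the union of the supports of its coefficients, and suppose that $K\ne\emptyset$. Let $W$ be the component of $\Omega_e\setminus K$ containing $B_0$. As $\Omega_e$ is connected, $W$ has a boundary point in $\Omega_e$. Take the largest ball $B\subset W$ centered at a point of $W$ very close to that boundary point. Then $B\Subset\Omega_e$, and there is $x_0\in\p B\cap K$. We show that $T=0$ near $x_0$, which is a contradiction.

Fix $u_0\in\cS(B_0)$. Let $\cB(u_1,u_2,u_3)$ be the coefficient of $\eps_1\eps_2$ in the integral \eqref{eq:id}, with $u=u_0+\eps_1u_1+\eps_2u_2$ and $v=u_3$. Lemma \ref{lem:runge}(b), applied to each argument in turn, shows that $\cB$ satisfies \eqref{eq:hyp}.

Pass to the coordinates $\Psi$. By conformality, the integrand in \eqref{eq:id} keeps its form, with $T$ multiplied by a positive function and $p$ changed by an invertible linear map. Below, the derivatives of $T$ are evaluated at $(x,Ju_0(x))$.

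By Lemma \ref{lem:runge}(a), there are $n+1$ elements of $\cS(B_0)$ whose first jets form a basis at every point near $0$. Let $u_0$ run through their rational combinations. We see that a polynomial identity in $Ju_0(x)$, valid for every $u_0$, holds for all $(\tau,p)$ at almost every $x$ near $0$.

\emph{Step 1.} Every term of $\cB$ contains $\nabla u_3$. The terms of total order three are
\begin{equation}\label{eq:top}
T_{pp}(\nabla u_1,\nabla u_2)\,\nabla u_0\cdot\nabla u_3+(T_p\cdot\nabla u_1)\,\nabla u_2\cdot\nabla u_3+(T_p\cdot\nabla u_2)\,\nabla u_1\cdot\nabla u_3.
\end{equation}
Lemma \ref{lem:symbol} with $k=3$ gives $T_{pp}(\zeta,\zeta)\,\zeta\cdot\nabla u_0=0$ near $0$ whenever $\zeta\cdot\zeta=0$. This is a polynomial identity in $(\tau,p)$, so we may cancel the factor $\zeta\cdot p$. Hence $T_{pp}$ is a scalar multiple of the identity matrix near $0$.

\emph{Step 2.} Choose $\chi$ supported in this neighborhood. Each term of \eqref{eq:top}, multiplied by $\chi$, now has the form $\sigma(X\cdot\nabla v_1)\nabla v_2\cdot\nabla v_3$. Here $(v_1,v_2,v_3)$ is a permutation of $(u_1,u_2,u_3)$, and $X$ is a bounded vector field supported in $\ol D\cap\supp\chi$. For solutions we have $L(v_2v_3)=2\sigma\nabla v_2\cdot\nabla v_3$ and $Lv_1=0$, so
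\[
\int\sigma(X\cdot\nabla v_1)\,\nabla v_2\cdot\nabla v_3\,dx=\tfrac12\big\langle[L,X\cdot\nabla]v_1,\ v_2v_3\big\rangle.
\]
The commutator has order two and distribution coefficients. Its principal part is
\[
2\sigma\sum_{i,l}(\p_iX_l)\p_i\p_l-(X\cdot\nabla\sigma)\Delta.
\]
Thus \eqref{eq:rep} holds with $k=2$.

Apply Lemma \ref{lem:symbol} with $s=(1,-1,0)$. Terms in which $u_3$ is differentiated do not contribute, so only the last two terms of \eqref{eq:top} remain. For $X=\sigma^{-1}T_p$ we obtain $\sum_{i,l}\zeta_i\zeta_l\p_iX_l=0$ near $0$ whenever $\zeta\cdot\zeta=0$. Hence
\[
\p_iX_l+\p_lX_i=\tfrac2n(\dv X)\delta_{il},\qquad\text{and so}\qquad\Delta X+\big(1-\tfrac2n\big)\nabla\dv X=0.
\]
The last system is elliptic with constant coefficients, so $X$ is real-analytic near $0$. As $X$ vanishes outside $\ol D$, it vanishes near $0$. Therefore $T=d(x)\tau^m$ near $0$.

\emph{Step 3.} Shrinking the support of $\chi$ once more, we have for solutions
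\[
\cB_\chi(u_1,u_2,u_3)=m\int\chi d\,\nabla(u_0^{m-1}u_1u_2)\cdot\nabla u_3\,dx=-m\big\langle\sigma u_0^{m-1}\nabla(\chi d/\sigma),\ u_1u_2\nabla u_3\big\rangle.
\]
Choose $u_0$ nonzero at $0$. Lemma \ref{lem:symbol} with $k=1$ gives $\zeta\cdot\nabla(d/\sigma)=0$ near $0$ whenever $\zeta\cdot\zeta=0$. Such vectors span $\C^n$, so $d/\sigma$ is constant near $0$. It vanishes outside $\ol D$, and hence $T=0$ near $0$.
\end{proof}

The same argument applies to $\cB=\int bu_1u_2u_3\,dx$ with $b\in L^\infty(\Omega)$, using Lemma \ref{lem:symbol} with $k=0$. By the Hahn--Banach theorem it gives the following.

\begin{cor}
If $n\ge3$, then for every positive $\sigma\in C^\infty(\ol\Omega)$ and every nonempty open $\Gamma\subset\p\Omega$, the products $u_1u_2u_3$ with $u_j\in\cH$ span a dense subspace of $L^1(\Omega)$.
\end{cor}

\section{Proof of Proposition \ref{prop:main}: the case $n=2$}

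We reduce the proposition to a scalar identity in which one factor is holomorphic. Since the coefficients in that identity are only continuous, we replace stationary phase by an average in $\lambda$.

\begin{lemma}\label{lem:scalar}
Let $E_+,E_-\in C(\ol\Omega)$. If $\int_\Omega(E_+A+E_-\bar A)w\,dx=0$ for all $A\in\cA$ and $w\in\cH$, then $E_+=E_-=0$.
\end{lemma}

\begin{proof}
Let $z_0,\Phi,a$ be as in Lemma \ref{lem:GT}, and put $\psi_0=\psi(z_0)\ne0$. Set $g_+=\sigma^{-1/2}E_+\bar a$, $g_-=\sigma^{-1/2}E_-a$, and
\[
I(\lambda)=\int_\Omega\big(g_-e^{2i\lambda\psi}-g_+e^{-2i\lambda\psi}\big)\,dx.
\]
Take $A=e^{-\lambda\Phi}$ and $w=u_{\lambda,a}$. By \eqref{eq:GT} and \eqref{eq:RL}, there are constants $c_0,c_\pm$ such that $I(\lambda)=c_0+c_\pm/\lambda+o(1/|\lambda|)$ as $\lambda\to\pm\infty$. Since $\psi_0\ne0$, it follows that
\begin{equation}\label{eq:fejer}
\int_{-N}^N\Big(1-\frac{|\lambda|}N\Big)e^{-2i\lambda\psi_0}I(\lambda)\,d\lambda=o(\log N),\qquad N\to\infty.
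\end{equation}

Let $\varrho_\pm(s)\,ds$ be the push-forward of $g_\pm\,dx$ under $\psi$. Outside any neighborhood of $z_0$ we have $|g_\pm|\le C|\nabla\psi|$, because $a$ vanishes at the other critical points. The level sets of the Morse function $\psi$ have uniformly bounded length. By the coarea formula, this region contributes a bounded function to $\varrho_\pm$. Near $z_0$, use coordinates in which $\psi=\psi_0+y_1y_2$ and integrate along the hyperbolas. We find that $\varrho_\pm$ is bounded away from $s=\psi_0$, and that for some $c>0$,
\[
\varrho_\pm(s)=\big(c\,g_\pm(z_0)+o(1)\big)\log\frac1{|s-\psi_0|},\qquad s\to\psi_0.
\]

The Fej\'er kernel $\mathcal K_N(s)=\sin^2(Ns)/(Ns^2)$ is nonnegative and has integral $\pi$. The left side of \eqref{eq:fejer} equals
\[
\int\mathcal K_N(s-\psi_0)\varrho_-(s)\,ds-\int\mathcal K_N(s+\psi_0)\varrho_+(s)\,ds=\pi c\,g_-(z_0)\log N+o(\log N).
\]
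Hence $E_-(z_0)=0$. Using $e^{2i\lambda\psi_0}$ in \eqref{eq:fejer} gives $E_+(z_0)=0$ in the same way. The points $z_0$ are dense, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main} for $n=2$]
Differentiating \eqref{eq:id} in $u$ gives, for $u,v,w\in\cH$,
\begin{equation}\label{eq:lin}
\int_\Omega\big[T\nabla w+(T_p\cdot\nabla w+T_\tau w)\nabla u\big]\cdot\nabla v\,dx=0,
\end{equation}
where $T$ and its derivatives are evaluated at $(x,Ju)$.

\emph{Step 1: $T$ vanishes on $\Gamma$.} Let $x_0\in\p\Omega\cap\Omega_e$, and put $\xi=x_0+\eps\nu(x_0)$. Take $v=w=G\delta_\xi$ in \eqref{eq:lin}. This function belongs to $\cH$. It differs from $(2\pi\sigma(\xi))^{-1}\log|x-\xi|$ by a function which is bounded in $W^{1,4}(\Omega)$ as $\eps\to0$.

The integral of a quadratic form over a unit half circle is $\pi/2$ times its trace. Hence the left side of \eqref{eq:lin} equals
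\[
\frac{(2T+p\cdot T_p)(x_0,Ju(x_0))}{8\pi\sigma(x_0)^2}\log\frac1\eps+O(1).
\]
By Lemma \ref{lem:runge}(a), $2T+p\cdot T_p=0$ at $x_0$ for all $(\tau,p)$. The operator $2+p\cdot\p_p$ is injective on polynomials, so $T(x_0,\cdot,\cdot)=0$. Since $\Omega_e$ may be attached near any point of $\Gamma$, the coefficients of $T$ vanish on $\Gamma$.

\emph{Step 2: passing to holomorphic test functions.} Write $T$ as a polynomial in $(\tau,P,Q)$, where $P$ and $Q$ stand for $\p u$ and $\db u$. Call a pair $(Z_+,Z_-)$ of such polynomials \emph{null} if
\begin{equation}\label{eq:null}
\int_\Omega\big(Z_+(x,u,\p u,\db u)A+Z_-(x,u,\p u,\db u)\bar A\big)\,dx=0\qquad\text{for all }u\in\cH,\ A\in\cA.
\end{equation}
Fix $z_0,\Phi,a$ as in Lemma \ref{lem:GT}, and put $\Theta=\sigma^{-1/2}\Phi'a$. This function is in $C^1(\ol\Omega)$ and is nonzero almost everywhere.

In \eqref{eq:lin}, the coefficients of $\p w\,\p v$ and $\db w\,\db v$ are $2QT_P$ and $2PT_Q$. Take $w=u_{\lambda,aA}$ and $v=u_{-\lambda,a}$, where $A\in\cA$ and $A(z_0)\ne0$. Divide by $\lambda^2$ and let $\lambda\to\infty$. By \eqref{eq:lead} and \eqref{eq:RL}, only these two products contribute. Such $A$ span $\cA$ over $\R$, so
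\begin{equation}\label{eq:first}
\big(\Theta^2QT_P,\ \bar\Theta^2PT_Q\big)\ \text{ is null.}
\end{equation}

Next let $(Z_+,Z_-)$ be any null pair. Differentiate \eqref{eq:null} in $u$ in the direction $u_{\lambda,a}$, replace $A$ by $e^{-\lambda\Phi}A$, and divide by $\lambda$. By \eqref{eq:lead} and \eqref{eq:RL},
\begin{equation}\label{eq:lower}
\big(\Theta\,\p_PZ_+,\ -\bar\Theta\,\p_QZ_-\big)\ \text{ is null.}
\end{equation}

\emph{Step 3: $T_P=T_Q=0$.} Suppose not. Let $k$ be the larger of the degree of $QT_P$ in $P$ and the degree of $PT_Q$ in $Q$. Applying \eqref{eq:lower} $k$ times to \eqref{eq:first} gives a null pair $(Z_+,Z_-)\ne(0,0)$, homogeneous of degree $l=m-k\ge1$. The polynomial $Z_+$ is independent of $P$ and divisible by $Q$, while $Z_-$ is independent of $Q$ and divisible by $P$. Their coefficients are in $C^1(\ol\Omega)$ and vanish on $\Gamma$.

Differentiate \eqref{eq:null} in $u$ in a direction $w\in\cH$, and integrate by parts. There is no boundary term, because the coefficients vanish on $\Gamma$ and $w$ vanishes on $\p\Omega\setminus\Gamma$. We obtain the hypothesis of Lemma \ref{lem:scalar} with
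\[
E_+=\p_\tau Z_+-\db\big[\p_QZ_+(x,u,\db u)\big],\qquad E_-=\p_\tau Z_--\p\big[\p_PZ_-(x,u,\p u)\big].
\]
Hence $E_\pm=0$ for every $u\in\cH$.

The only term of $E_+$ containing $\db^2u$ is $-(\p_Q^2Z_+)\db^2u$. By Lemma \ref{lem:runge}(a), $\p_Q^2Z_+=0$, so $Z_+=c(x)\tau^{l-1}Q$. The equation $E_+=0$ now reads $u^{l-1}\db c=0$. Thus $c$ is holomorphic in $\Omega$ and vanishes on $\Gamma$, so $Z_+=0$. The same argument gives $Z_-=0$, a contradiction.

\emph{Step 4.} We now have $T=\sigma(x)d(x)\tau^m$, with $d\in C^1(\ol\Omega)$ vanishing on $\Gamma$. Integrating by parts in \eqref{eq:id} gives $\int_\Omega\sigma u^{m+1}\nabla d\cdot\nabla v\,dx=0$. Differentiating in $u$, we get
\[
\int_\Omega\sigma u^mw\,\big(\db d\,\p v+\p d\,\db v\big)\,dx=0,\qquad u,v,w\in\cH.
\]
Take $w=u_{\lambda,aA}$ and $v=u_{-\lambda,a}$ as in Step 2, and divide by $\lambda$. In the limit,
\[
\int_\Omega u^m\big(\Phi'a^2\,\db d\;A+\ol{\Phi'a^2}\,\p d\;\bar A\big)\,dx=0,\qquad u\in\cH,\ A\in\cA.
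\]
Differentiate in $u$ once more and apply Lemma \ref{lem:scalar}. This gives $u^{m-1}\nabla d=0$ for all $u\in\cH$. By Lemma \ref{lem:runge}(a), $d$ is constant. Since it vanishes on $\Gamma$, we conclude that $T=0$.
\end{proof}

\end{document}
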